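\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{quoted}{\quotedname}
\newcommand{\quotedname}{}
\newenvironment{intro}[1]{\renewcommand{\quotedname}{#1}\begin{quoted}}{\end{quoted}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
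\newcommand{\fk}{\mathrm{fake}}
\newcommand{\iw}{\mathrm{Iw}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Ind}{Ind}

\title{Iwasawa's formula for fake $\Z_p$-extensions of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11R23; Secondary 11R29, 11R34}
\keywords{Iwasawa theory, class numbers, non-Galois towers, radical towers}

\begin{document}
\begin{abstract}
A fake $\Z_p$-extension of type $\Delta\subseteq\Z_p^\times$ is the fixed field of $\Delta$ in a finitely ramified Galois extension with group $\Z_p\rtimes\Delta$. Caputo and Nuccio proved Iwasawa's class number formula for odd $p$ and $\Delta=\{\pm1\}$. We prove it for every prime $p$ and every finite $\Delta$. For odd $p$ we show that it fails for every infinite $\Delta$.

For $p=2$ we give an explicit tower in which the exponent of $2$ in the class number is $2n^2-6n+\nu$ for large $n$. As a consequence, the formula also fails for a radical tower.
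\end{abstract}
\maketitle

\section{Introduction}
This work is concerned with the validity of Iwasawa's class number formula in towers that are not Galois. We start with some notation. Fix a prime $p$. For a number field $M$, let $A_M$ be the $p$-Sylow subgroup of its class group and put $e(M)=v_p(|A_M|)$. The model for what follows is the classical result of \cite{Iwa59}.

\begin{intro}{Theorem (Iwasawa)}
If $L_n$ is the $n$th layer of a $\Z_p$-extension, there are integers $\mu_\iw,\lambda_\iw,\nu_\iw$ such that $e(L_n)=\mu_\iw p^n+\lambda_\iw n+\nu_\iw$ for $n\gg0$.
\end{intro}

Caputo and Nuccio \cite[Theorem~4.6]{CN23} obtained a formula of the same shape, for odd $p$, along the non-Galois subfields of a pro-dihedral extension. They call such a tower a fake $\Z_p$-extension of dihedral type. Allowing any group of automorphisms of $\Z_p$ leads to the following notion, which is essentially that of a potential $\Z_p$-tower in \cite{Li25}.

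\begin{intro}{Definition \ref{def:fake}}
Let $\Gamma=\Z_p$, let $\Delta\subseteq\Z_p^\times$ be a closed subgroup, and let $L_\infty/k$ be a Galois extension of a number field, with group $\Gamma\rtimes\Delta$ and with finitely many ramified primes. The field $K_\infty=L_\infty^\Delta$ is a fake $\Z_p$-extension of $k$ of type $\Delta$. Its $n$th layer $K_n$ is the fixed field of $\Gamma^{p^n}\rtimes\Delta$.
\end{intro}

Type $\{1\}$ gives the $\Z_p$-extensions and type $\{\pm1\}$ the dihedral towers. Radical towers $k(\sqrt[p^n]{a})$ have infinite type. Our first result covers all finite types, including the dihedral type for $p=2$. Put $X_\fk=\varprojlim A_{K_n}$.

\begin{intro}{Theorem \ref{thm:finite}}
Let $p$ be any prime and let $K_\infty/k$ have finite type $\Delta$, of order $d$. Then
\[
e(K_n)=\mu_\fk p^n+\lambda_\fk n+\nu_\fk\qquad\text{for }n\gg0,
\]
where $\mu_\fk=\mu_\iw/d$, $\lambda_\fk=\dim_{\Q_p}X_\fk\otimes_{\Z_p}\Q_p$ and $\nu_\fk\in\frac1d\Z$. Here $\mu_\iw$ is the invariant of the $\Z_p$-extension $L_\infty/L_\infty^\Gamma$.
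\end{intro}

One would like to drop the finiteness of $\Delta$. This is impossible, even with a large error term.

\begin{intro}{Theorem \ref{thm:odd}}
Let $p$ be odd and let $\Delta\subseteq\Z_p^\times$ be any infinite closed subgroup. There is a fake $\Z_p$-extension of type $\Delta$ for which no real number $\mu$ satisfies $e(K_n)=\mu p^n+o(n^2)$.
\end{intro}

Thus, for odd $p$, \emph{Iwasawa's formula holds for all fake $\Z_p$-extensions of type $\Delta$ if and only if $\Delta$ is finite}. For $p=2$ we can write down a counterexample and compute its growth.

\begin{intro}{Theorem \ref{thm:two}}
Let $p=2$. Put $\vartheta=\sqrt{4+\sqrt3}$ and $E=\Q\bigl(\vartheta,\sqrt{-\vartheta(2\vartheta+3)}\bigr)$, and define $x_0=22/13$ and $x_{n+1}=\sqrt{2+x_n}$. The fields $E(x_n)$ are the layers of a fake $\Z_2$-extension of type $1+4\Z_2$, and for some integer $\nu$
\[
e\bigl(E(x_n)\bigr)=2n^2-6n+\nu\qquad\text{for }n\gg0.
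\]
\end{intro}

Corollary \ref{cor:two} deduces the failure of the formula for each type $1+2^s\Z_2$ with $s\geq2$, and for at least one of two explicit radical towers. We do not treat the other infinite types for $p=2$. For odd $p$ our counterexamples are not explicit, and the case of radical towers remains open.

The dichotomy can be explained as follows. Up to ramification terms, $A_{K_n}$ is the group of coinvariants of the Iwasawa module of $L_\infty$ under $\Gamma^{p^n}\rtimes\Delta$. Taking $\Delta$-coinvariants destroys the action of $\Lambda=\Z_p[\![\Gamma]\!]$ and preserves that of $\Lambda^\Delta$. If $\Delta$ is finite, $\Lambda^\Delta$ is again a power series ring and Iwasawa's argument can be adapted. If $\Delta$ is infinite, $\Lambda^\Delta=\Z_p$. In our examples the increments $e(K_n)-e(K_{n-1})$ then measure how close certain local norms are to $1$, and they grow at least linearly. The main difficulty is to prove that they do not grow fast enough to imitate a positive $\mu$-invariant. For odd $p$ we do this by selecting the tower inside a $p$-adic family. For $p=2$ we use a symmetry.

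We finish with some comments on earlier work. Special cases of Theorem \ref{thm:finite} are due to Jaulent \cite{Jau81} and to Caputo--Nuccio, and our proof uses a module introduced by Kataoka \cite{Kat26}; see Remark \ref{rmk:finite}. A formula for arbitrary $\Delta$, under a ramification hypothesis, is stated by Li \cite{Li25}, following Lei \cite{Lei17}. Our results contradict Li's statement, and Remark \ref{rmk:li} identifies the gap in its proof. The use of CM fields to produce large Iwasawa modules over extensions with group $\Z_p\rtimes\Z_p$ goes back to Hachimori and Sharifi \cite{HS05}. Class numbers in towers obtained by iterating a quadratic polynomial were studied by Yamamoto \cite{Yam20}.

\section{Algebraic preliminaries}
\subsection{Notation and generalities}
We write $G_M$ for the absolute Galois group of $M$ and $\kappa$ for the $p$-adic cyclotomic character. If $E$ is a CM field with maximal real subfield $E^+$, we put $e^-(E)=e(E)-e(E^+)$. Let $Q_E\in\{1,2\}$ be its unit index and $w_E$ its number of roots of unity. The analytic class number formula reads
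\begin{equation}\label{eq:acnf}
L(0,\epsilon_{E/E^+})=\frac{2^{[E^+:\Q]}\,h_E}{Q_E\,w_E\,h_{E^+}},
\end{equation}
where $\epsilon_{E/E^+}$ is the quadratic character of $E/E^+$.

\begin{definition}\label{def:fake}
Let $\Gamma=\Z_p$, let $\Delta\subseteq\Z_p^\times$ be a closed subgroup, and let $L_\infty/k$ be a Galois extension of a number field, with group $\Gamma\rtimes\Delta$ and with finitely many ramified primes. The field $K_\infty=L_\infty^\Delta$ is a \emph{fake $\Z_p$-extension of $k$ of type $\Delta$}. Its $n$th layer $K_n$ is the fixed field of $\Gamma^{p^n}\rtimes\Delta$.
\end{definition}

Equivalently, we are given a finitely ramified surjection $(c,\chi)\colon G_k\to\Z_p\rtimes\Delta$. The group $G_k$ acts on $\Z/p^n$ by $j\mapsto\chi(\sigma)j+c(\sigma)$, and $K_n$ is the fixed field of the stabiliser of $0$. An infinite $\Delta$ is open in $\Z_p^\times$. A finite $\Delta$ is contained in $\mu_{p-1}$ if $p$ is odd, and in $\{\pm1\}$ if $p=2$.

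\begin{definition}
A real sequence is \emph{moderate} if it has the form $\mu p^n+o(n^2)$ for some real number $\mu$.
\end{definition}

Moderate sequences form a vector space, which contains all sequences $\mu p^n+\lambda n+O(1)$.

\subsection{Modules over the ring of invariants}\label{ss:R}
Let $\Delta$ be finite of order $d$, let $\gamma_0$ generate $\Gamma$, and put $\Lambda=\Z_p[\![\Gamma]\!]$ and $R=\Lambda^\Delta$. The element $T_\Delta=\prod_{\delta\in\Delta}(\gamma_0^\delta-1)$ has Weierstrass degree $d$, so $\Lambda$ is free of rank $d$ over $\Z_p[\![T_\Delta]\!]$. This ring is integrally closed, and hence equals $R$. For $n\geq1$ define $\Phi_n\in R$ by
\[
\Phi_n=\sum_{a\in\{0\}\cup\mu_{p-1}}\gamma_0^{ap^n}\quad(p\text{ odd}),\qquad
\Phi_n=\gamma_0^{2^{n-1}}+\gamma_0^{-2^{n-1}}\quad(p=2).
\]
It vanishes at the characters of order $p^{n+1}$ and has augmentation $p$. It is therefore a unit multiple of $(\gamma_0^{p^{n+1}}-1)/(\gamma_0^{p^n}-1)$ in $\Lambda$. Moreover $\Phi_n\to p$ as $n\to\infty$.

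\begin{lemma}\label{lem:growth}
Let $n_0\geq1$ and $\Psi_n=\Phi_{n_0}\cdots\Phi_{n-1}$. Let $Y$ be a finitely generated $R$-module such that $Y/\Psi_nY$ is finite for all $n>n_0$. Then $Y$ is torsion and, for $n\gg0$,
\[
v_p|Y/\Psi_nY|=\frac md\,p^n+\lambda n+\nu.
\]
Here $m$ is the length of the localisation of $Y$ at $pR$, $\lambda=\dim_{\Q_p}Y\otimes\Q_p$, and $\nu$ is a constant.
\end{lemma}
\begin{proof}
The module $Y$ is torsion because $Y/\Phi_{n_0}Y$ is finite. Let $Y_0$ be its maximal finite submodule. Then $Y/Y_0$ is the cokernel of a square matrix whose determinant $f$ is prime to every $\Psi_n$, and $\Psi_n$ is injective on $Y/Y_0$. For large $n$ we have $\Psi_nY_0=0$, so that
\[
|Y/\Psi_nY|=|Y_0|\prod_{j=n_0}^{n-1}|R/(f,\Phi_j)|.
\]
Up to a unit, $f=p^mf_1$ with $f_1$ distinguished of degree $\lambda$. We have $|R/(p,\Phi_j)|^d=|\Lambda/(p,\Phi_j)|=p^{(p-1)p^j}$. For large $j$ we also have $\Phi_j\equiv p\pmod{p^2}$ in $R/f_1$, whence $|R/(f_1,\Phi_j)|=p^\lambda$. The formula follows.
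\end{proof}

\subsection{Change of type}
\begin{lemma}\label{lem:type}
Let $K_\infty/k$ have infinite type $\Delta$, with $L_\infty$ totally real, and let $E$ be a CM quadratic extension of $k$. Let $k'$ be the fixed field of $\Gamma\rtimes\Delta'$, where $\Delta'\subseteq\Delta$ is open. Then
\[
e^-(k'EK_n)=(\Delta:\Delta')\,e^-(EK_n)+O(1).
\]
\end{lemma}
\begin{proof}
Write $\C[\Z/p^n]=\bigoplus_{m\leq n}\rho_m$, where $\rho_m$ is spanned by the additive characters of order $p^m$. Each $\rho_m$ is a sum of representations induced from $\Gamma\rtimes(\Delta\cap(1+p^m\Z_p))$. Hence $\rho_m\otimes\C[\Delta/\Delta']\cong\rho_m^{\oplus(\Delta:\Delta')}$ for large $m$. So the virtual character $\Ind_{k'K_n}^k1-(\Delta:\Delta')\Ind_{K_n}^k1$ has degree $0$ and is independent of $n\gg0$. Twist it by $\epsilon_{E/k}$ and apply \eqref{eq:acnf}. The $p$-part of $w_{k'EK_n}$ is bounded, because the maximal abelian subextension of $K_\infty/k$ is finite.
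\end{proof}

\section{Fake $\Z_p$-extensions of finite type}
\subsection{Arithmetic set-up}
Let $\Delta$ be finite and put $G=\Gamma\rtimes\Delta$. Let $S$ be the set of places of $k$, finite or infinite, that ramify in $L_\infty$, and choose inertia groups $I_v\subseteq G$ for $v\in S$. For a closed subgroup $U\subseteq G$ put $X(U)=\varprojlim A_M$, where $M$ runs over the finite subextensions of $L_\infty^U/k$. Thus $X(\Delta)=X_\fk$, and $X(1)=X_\iw$ is the usual Iwasawa module. The following construction is due to Kataoka \cite{Kat26}; we include the short argument.

\begin{proposition}\label{prop:Y}
There is a finitely generated $\Z_p[\![G]\!]$-module $\cY$ with exact sequences
\begin{equation}\label{eq:Y}
0\longrightarrow X(U)\longrightarrow\cY_U\longrightarrow\bigoplus_{v\in S}\Z_p[\![U\backslash G/I_v]\!]
\end{equation}
for all closed subgroups $U\subseteq G$, compatible with inclusions of subgroups.
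\end{proposition}
\begin{proof}
Let $\widetilde G$ be the Galois group over $k$ of the maximal unramified abelian pro-$p$ extension of $L_\infty$, and let $\widetilde I_v\subseteq\widetilde G$ be inertia groups above the $I_v$. Let $\widetilde{\cY}$ be the kernel of the augmentation $\bigoplus_v\Z_p[\![\widetilde G/\widetilde I_v]\!]\to\Z_p$, and let $\cY$ be its module of coinvariants under $X_\iw$. If $U$ is open, with preimage $\widetilde U$, the homology sequence reads
\[
\bigoplus_vH_1\bigl(\widetilde U,\Z_p[\![\widetilde G/\widetilde I_v]\!]\bigr)\longrightarrow H_1(\widetilde U,\Z_p)\longrightarrow\cY_U\longrightarrow\bigoplus_v\Z_p[U\backslash G/I_v].
\]
By Shapiro's lemma, the image of the first map is generated by the inertia subgroups of $\widetilde U$. Its cokernel is therefore $X(U)$. The general case follows by passing to the limit. The case $U=1$ shows that $\cY$ is finitely generated, since $X_\iw$ is.
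\end{proof}

The ring $R$ of \S\ref{ss:R} is central in $\Z_p[\![G]\!]$. So \eqref{eq:Y} makes each $X(U)$ into a finitely generated $R$-module.

\subsection{An Iwasawa-like formula}
\begin{theorem}\label{thm:finite}
Let $p$ be any prime and let $K_\infty/k$ have finite type $\Delta$, of order $d$. Then
\[
e(K_n)=\mu_\fk p^n+\lambda_\fk n+\nu_\fk\qquad\text{for }n\gg0,
\]
where $\mu_\fk=\mu_\iw/d$, $\lambda_\fk=\dim_{\Q_p}X_\fk\otimes_{\Z_p}\Q_p$ and $\nu_\fk\in\frac1d\Z$.
\end{theorem}
\begin{proof}
Put $U_n=\Gamma^{p^n}\rtimes\Delta$, and let $Z_n\subseteq\cY_\Delta$ be the image of $(\gamma_0^{p^n}-1)\cY$. Then $\cY_{U_n}=\cY_\Delta/Z_n$, and $Z_{n+1}=\Phi_nZ_n$ for $n\geq1$. Choose $n_0\geq1$ such that $\Gamma^{p^{n_0}}\subseteq I_v$ whenever $I_v$ is infinite. At least one $I_v$ is infinite, so $X_\fk\to A_{K_n}$ is surjective for $n\geq n_0$. By \eqref{eq:Y} its kernel is $Y_n=X_\fk\cap Z_n$.

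We claim that $Y_{n+1}=\Phi_nY_n$ for $n\geq n_0$. Let $z\in Z_n$ satisfy $\Phi_nz\in X_\fk$, and let $z_v$ be its image in $\Z_p[\![\Delta\backslash G/I_v]\!]$. If $I_v$ is infinite, this module equals $\Z_p[U_n\backslash G/I_v]$, so $z_v=0$. If $I_v$ is finite, the module has no $p$-torsion, so the norm of $\Delta$ embeds it in the free $\Lambda$-module $\Z_p[\![G/I_v]\!]$. Then $\Phi_nz_v=0$ again gives $z_v=0$. Hence $z\in Y_n$, which proves the claim.

Lemma \ref{lem:growth}, applied to the submodule $Y_{n_0}$ of finite index in $X_\fk$, now gives the formula. It also gives the value of $\lambda_\fk$, and shows that $d\mu_\fk$ is the length of $X_\fk$ localised at $pR$. The group $\Delta$ acts faithfully on $\Lambda/p$, so $\Lambda_{(p)}/R_{(p)}$ is an unramified Galois extension of discrete valuation rings with group $\Delta$. By Galois descent, taking $\Delta$-coinvariants is an exact functor from semilinear $\Lambda_{(p)}$-modules to $R_{(p)}$-modules, and it preserves lengths. Comparing \eqref{eq:Y} for $U=1$ and $U=\Delta$ gives $d\mu_\fk=\mu_\iw$. Finally $d\nu_\fk\in\Z$, because $e(K_n)$ is an integer.
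\end{proof}

\begin{remark}\label{rmk:finite}
For odd $p$ and $d=2$, the formula and the two descriptions of its invariants are in \cite[Theorem~4.6 and \S4.4]{CN23}. There $\lambda_\fk$ is also expressed through the cohomology of units, which we do not pursue. Jaulent \cite[Th\'eor\`eme~3]{Jau81} treats towers that are Galois over $\Q$ and lie above an abelian field of exponent dividing $p-1$.
\end{remark}

\section{Fake $\Z_p$-extensions of infinite type: odd primes}
\subsection{Arithmetic set-up}
In this section $p$ is odd, and $\omega$ is the Teichm\"uller character. Fix a prime $q_0\equiv1\pmod{2(p-1)}$ and a surjective even character $\theta\colon G_\Q\to\mu_{p-1}\subset\Z_p^\times$ of conductor $q_0$. Let $F$ be the real field cut out by $\theta$. The character $\chi=\theta\kappa\omega^{-1}$ is even, and its image is $\Z_p^\times$.

Fix a prime $r\nmid p(p-1)q_0$. Let $N$ be a layer of positive index of the cyclotomic $\Z_r$-extension of $\Q(i)$, and put $C=\Gal(N/\Q)$. This is a cyclic group of order prime to $p$. Let $\cR$ be the direct factor of $\Z_p[C]$ corresponding to the faithful characters, and let $\epsilon\colon G_\Q\to\cR^\times$ be the tautological character. Then $\F=\cR/p\cR$ is a product of finite fields; put $g=\dim_{\F_p}\F$. By the $\epsilon$-part of a $C$-module we mean its tensor product with $\cR$. For $M$ linearly disjoint from $N$, let $A_M^\epsilon$ be the $\epsilon$-part of $A_{MN}$.

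By Washington's theorem \cite{Was78}, the $p$-part of the class number is bounded in the cyclotomic $\Z_r$-extension of an abelian field. Taking the layer $N$ large enough, we may therefore assume that
\[
A_F^\epsilon=0,\qquad\text{and that no prime above $p$ splits completely in }FN/F.
\]
Call a prime $q$ \emph{admissible} if it splits completely in $F(\mu_p)$, is unramified in $N$, and has $\epsilon(\mathrm{Frob}_q)=-1$.

\begin{lemma}\label{lem:descent}
Let $F\subseteq M\subseteq M'$ be subfields of a finite Galois $p$-extension of $F$. Suppose that $M'/M$ is Galois with group $H$, and is unramified outside $p$ and the admissible primes. Then $A_{M'}^\epsilon$ is a cohomologically trivial $H$-module, and the norm induces $(A_{M'}^\epsilon)_H\cong A_M^\epsilon$.
\end{lemma}
\begin{proof}
The field $M'N$ is CM and does not contain $\mu_p$, so its unit group has trivial $\epsilon$-part. Thus $A_{M'}^\epsilon$ is the quotient of the $\epsilon$-part of the id\`ele class group by that of the unit id\`eles. We show that both are cohomologically trivial. The Tate cohomology of the id\`ele class group is a shift of that of $\Z$, and $C$ acts trivially on it. So its $\epsilon$-part is zero.

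Unramified places contribute nothing to the cohomology of the unit id\`eles. At a ramified place the decomposition group $C_v\subseteq C$ is non-trivial, so it has no invariants on $\cR$ or $\F$. It acts trivially on the value group and, by local class field theory, on the Tate cohomology of the multiplicative group. Hence these places contribute nothing either.

Taking $H$-invariants now gives $(A_{M'}^\epsilon)^H=A_M^\epsilon$. By cohomological triviality, the norm identifies coinvariants with invariants.
\end{proof}

Choose a prime $\ell$ that splits completely in $N$, is a primitive root modulo $p^2$, and satisfies $\theta(\ell)\equiv\ell^{-1}\pmod p$. In a fixed decomposition group at $\ell$, choose a Frobenius element $\phi$ and an element $\tau$ generating tame inertia. Then $\chi(\phi)$ generates $\Z_p^\times$, the prime $\ell$ is inert in $F$, and $\phi'=\phi^{p-1}$ is a Frobenius element of $F$.

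Since $A_F^\epsilon=0$ and the units have trivial $\epsilon$-part, the $\epsilon$-part of the ray class group of $FN$ modulo $\ell$, taken modulo $p$, is $\F(\epsilon\theta^{-1})$. As $[FN:\Q]$ is prime to $p$, we obtain a cocycle $x\colon G_\Q\to\F(\epsilon\theta^{-1})$ that is unramified outside $\ell$ over $FN$. We normalise it so that $x(\tau)=1$ and $x(\phi)=0$. Let $\cB=\F\oplus\F_p$, with the action
\[
\sigma(u,v)=\bigl(\epsilon(\sigma)u+x(\sigma)\theta(\sigma)v,\ \theta(\sigma)v\bigr).
\]
Since $(\tau-1)(u,1)=(1,0)$ generates $\F$ as a Galois module, every proper submodule of $\cB$ lies in $\F$.

The next lemma is an instance of the method of auxiliary primes, as used in \cite{Ram99}.

\begin{lemma}\label{lem:PT}
Let $\Sigma$ be a finite set of primes containing $2,p,r,q_0,\ell$, and let $B$ be one of $\F_p(\theta)$, $\F_p(\theta^{-1})$, $\cB$. Every element of $\bigoplus_{v\in\Sigma}H^1(\Q_v,B)$ comes from a class in $H^1(\Q,B)$ that is unramified outside $\Sigma$ and finitely many admissible primes.
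\end{lemma}
\begin{proof}
Let $B^*=\operatorname{Hom}(B,\mu_p)$. The classes in $H^1(\Q,B^*)$ unramified outside $\Sigma$ are finite in number. By Poitou--Tate duality, it suffices to show that each non-zero such class $f$ is locally non-trivial at some admissible prime outside $\Sigma$.

Let $H$ be the compositum of $FN(\mu_p)$ and the field cut out by $B$. The inertia group at $p$ in $\Gal(H/\Q)$ is central of order $p-1$, and acts on $B^*$ through $\omega$. Hence $H^1(\Gal(H/\Q),B^*)=0$, and $f(G_H)$ is a non-zero submodule of $B^*$. It therefore contains the line $B_1$ dual to the quotient $\F_p(\theta^{\pm1})$ of $B$.

Take $\sigma\in G_{F(\mu_p)}$ with $\epsilon(\sigma)=-1$. It acts as $1$ on $B_1$ and as $-1$ on $B^*/B_1$, so $B_1\not\subseteq(\sigma-1)B^*$. Thus $f(h\sigma)=f(h)+f(\sigma)\notin(\sigma-1)B^*$ for some $h\in G_H$. Chebotarev's theorem, applied to $h\sigma$, gives the required prime.
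\end{proof}

Fix a basis $w_1,\dots,w_g$ of $\F$. We use Lemma \ref{lem:PT} to choose three kinds of cocycles, each with trivial class at $2,p,r,q_0$.
\begin{itemize}
\item A cocycle $\psi\colon G_\Q\to\F_p(\theta^{-1})$ with $\psi(\tau)=1$ and $\psi(\phi)=0$. Such a cocycle exists locally because $\theta^{-1}(\phi)\equiv\ell$.
\item For $1\leq j\leq g$, a cocycle $(y_j,\eta_j)\colon G_\Q\to\cB$. We require that, on the decomposition group at $\ell$, $\eta_j$ is zero and $y_j$ is the unramified homomorphism with $y_j(\phi')=-w_j$.
\item A cocycle $\eta_0\colon G_\Q\to\F_p(\theta)$ that is zero on the decomposition group at $\ell$. We require it to be ramified at an admissible prime $q_1$ at which $\psi,\eta_1,\dots,\eta_g$ are unramified.
\end{itemize}
At an admissible prime $q$ we have $H^1(\Q_q,\F(\epsilon))=0$, because $q\equiv1\pmod p$ and $\epsilon(\mathrm{Frob}_q)=-1$.

The characters $\eta_0,\dots,\eta_g$ of $G_F$ are linearly independent. Indeed, a relation cannot involve $\eta_0$. If $\sum_{j\geq1}t_j\eta_j$ vanishes on $G_F$, then $\sum t_jy_j$ is a cocycle of $G_F$ with values in $\F(\epsilon)$, and it is everywhere unramified over $FN$. It vanishes on $G_{FN}$ because $A_F^\epsilon=0$. Evaluating at $\phi'$ gives $\sum t_jw_j=0$.

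The $p$-class group of $F(\mu_p)$ is generated by primes above finitely many admissible primes. By Kummer theory over $F(\mu_p)$, each $\eta_j$ therefore lifts to a cocycle $c_j\colon G_\Q\to\Z_p(\chi)$ that is unramified over $F$ outside $p$ and finitely many admissible primes. Since $\chi(\phi)-1$ is a unit, we may arrange that $c_j(\phi)=0$. Put $V=\Z_p^{g+1}$, with coordinates $v_0,\dots,v_g$. The homomorphism
\[
(c_0,\dots,c_g;\chi)\colon G_\Q\longrightarrow V\rtimes\Z_p^\times
\]
is surjective: by a Frattini argument, $G_F$ maps onto $V\rtimes(1+p\Z_p)$. It cuts out a totally real field $L$. Let $\gamma$ be the image of $\phi'$, so that $G_1=\Gal(L/F)=V\rtimes\overline{\langle\gamma\rangle}$.

For $t\in\F_p^g$ write $t(v)=\sum_{j\geq1}t_jv_j\bmod p$, and let $F_t/F$ be cut out by $\psi+\sum_{j\geq1}t_j\eta_j$. Put $\widetilde L=LF_0$. It contains every $F_t$, and $\Gal(\widetilde L/F)=G_1\times\langle\tau\rangle$, where $\tau$ has order $p$.

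\subsection{The structure of the limit of class groups}
Let $X=\varprojlim A_M^\epsilon$, over the finite subextensions $M$ of $\widetilde L/F$. By Lemma \ref{lem:descent} and Nakayama's lemma, $A_M^\epsilon=0$ for $M\subseteq L$. So the norm of $\langle\tau\rangle$ kills $X$, and $X$ is a module over $\cO=\cR\otimes_{\Z_p}\Z_p[\zeta_p]$, with $\tau$ acting as $\zeta_p$. Put $\varpi=\zeta_p-1$. We regard elements of $\cO[\![V]\!]$ as measures on $V$.

\begin{proposition}\label{prop:X}
The module $X$ is free of rank one over $\cO[\![V]\!]$. It has a generator $\mathbf x$ with $\gamma\mathbf x=\alpha\mathbf x$, where $\alpha=1+\varpi\beta$ and $\beta\in\cO[\![V]\!]$, such that:
\begin{enumerate}
\item $\int_Vv_j\,d\beta\equiv w_j\pmod\varpi$ for $1\leq j\leq g$;
\item $\alpha$ is fixed by the $\cR$-algebra automorphism that sends $\zeta_p$ to $\zeta_p^\ell$ and acts on $V$ by $\theta(\phi)$.
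\end{enumerate}
\end{proposition}
\begin{proof}
View $X$ as the Galois group of an unramified extension $H$ of $\widetilde LN$. The element of order $2$ of $C$ is central in $\Gal(\widetilde LN/\Q)$ and acts on $X$ as $-1$. Hence there is a cocycle $z\colon\Gal(H/\Q)\to X$ that is the identity on $X$. Let $\delta$ be the prime-to-$p$ component of $\phi$ in $\overline{\langle\phi\rangle}$. After changing $z$ by a coboundary, we may assume $z(\delta)=0$. Put $\mathbf x=z(\tau)$.

We first compute $X/\varpi X$. It is the $\epsilon$-part of the Galois group of the maximal abelian subextension of $H/LN$. At a prime not above $\ell$, the inertia group injects into $\langle\tau\rangle$. If it is non-trivial, the prime is admissible, and a non-trivial subgroup of $C$ acts trivially on it. So such primes do not ramify in the $\epsilon$-part. Conversely, an elementary abelian $p$-extension of $LN$ that is unramified outside $\ell$ becomes unramified over $\widetilde LN$, by Abhyankar's lemma. Since $A_M^\epsilon=0$ for $M\subseteq L$, class field theory gives
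\begin{equation}\label{eq:genus}
X/\varpi X\cong\varprojlim_{M\subseteq L}(\cO_{MN}/\ell)^\times\otimes_{\Z[C]}\F\cong\F[\![G_1/\overline{\langle\gamma\rangle}]\!],
\end{equation}
with $\mathbf x$ corresponding to the trivial coset. In particular $X=\cO[\![V]\!]\mathbf x$, and we can write $z(\phi')=\beta\mathbf x$. The inertia group at $\ell$ in $\Gal(H/\Q)$ has order $p$, so $\phi'$ and $\tau$ commute there. The identity $z(\phi'\tau)=z(\tau\phi')$ reads $(\gamma-1)\mathbf x=\varpi\beta\mathbf x$.

To prove freeness we may replace $\cO$ by one of its local factors. Let $M\subseteq L$ be finite and Galois over $F$, with group $\overline G$ in which $\gamma\neq1$. By Lemma \ref{lem:descent}, the kernel of $\cO[\overline G]\to A_{MF_0}^\epsilon$, $1\mapsto\mathbf x$, is cohomologically trivial. It is torsion-free and of finite index, so it is free of rank one, say with generator $f$. Write $\gamma-\alpha=hf$. By \eqref{eq:genus} and Lemma \ref{lem:descent}, $f\equiv h'(\gamma-1)\pmod\varpi$ for some $h'$. Thus $(1-hh')(\gamma-1)\equiv0\pmod\varpi$, and $h$ is a unit of the local ring $\cO[\overline G]$. In the limit we get $X=\cO[\![G_1]\!]/\cO[\![G_1]\!](\gamma-\alpha)$. This is $\cO[\![V]\!]$, with $\gamma$ acting by $b\mapsto\gamma(b)\alpha$.

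For (1), let $G_F$ act on $Y=\F[\varepsilon]/(\varepsilon^2)$ through $\epsilon\cdot(1+\varepsilon\eta_j)$. On $G_F$ we have $y_j(\sigma\sigma')=y_j(\sigma)+\epsilon(\sigma)y_j(\sigma')+x(\sigma)\eta_j(\sigma')$. It follows that
\[
\widetilde x=x+\varepsilon(x\eta_j-y_j)
\]
is a cocycle $G_F\to Y$. It is everywhere unramified over $\widetilde LN$. Indeed, on inertia at $\ell$ it equals $\psi$; at admissible primes the local $H^1$ of $Y$ vanishes; and at all other primes $x,y_j,\eta_j$ are unramified over $FN$. Hence $\widetilde x$ differs by a coboundary from $\pi\circ z$, for an equivariant map $\pi\colon X\to Y$. Since $\tau$ and $\phi'$ act trivially on $Y$, we obtain $\pi(\mathbf x)=1$ and $\pi(\beta\mathbf x)=\varepsilon w_j$. But $\beta$ acts on $Y$ as $\int(1+\varepsilon v_j)\,d\beta$, which proves (1).

For (2), note that $\delta$ acts on $X$ semilinearly, through the stated automorphism, and commutes with $\gamma$. Moreover $\delta\mathbf x=z(\delta\tau\delta^{-1})=z(\tau^\ell)\in\cO^\times\mathbf x$. Comparing $\delta\gamma\mathbf x$ with $\gamma\delta\mathbf x$ gives $\delta(\alpha)=\alpha$.
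\end{proof}

\subsection{The choice of the tower}
The series for $\log(1+\varpi\beta)$ shows that $\log\alpha=\varpi\fm$, with $\fm\in\cO[\![V]\!]$ and $\fm\equiv\beta-\beta^p\pmod\varpi$. Modulo $\varpi$, the measure $\beta^p$ is supported on $pV$. Hence
\begin{equation}\label{eq:moment}
\int_Vv_j\,d\fm\equiv w_j\pmod\varpi\qquad(1\leq j\leq g).
\end{equation}
For $s\in\Z_p^g$ put $\lambda_s(v)=v_0-\sum_{j\geq1}s_jv_j$ and $V_{s,n}=\lambda_s^{-1}(p^n\Z_p)$. These subgroups are stable under scalars, so Proposition \ref{prop:X}(2) gives
\begin{equation}\label{eq:mass}
\varpi\int_{V_{s,n}}d\fm\in\cR\cap\varpi\cO=p\cR.
\end{equation}

\begin{lemma}\label{lem:path}
There is $s\in\Z_p^g$ such that, for every $n\geq0$, the linear map
\[
b_n\colon\F_p^g\longrightarrow\F,\qquad t\longmapsto\int_{V_{s,n}}t(v)\,d\fm\bmod\varpi
\]
is bijective.
\end{lemma}
\begin{proof}
Write $\fm\bmod\varpi=\sum w_i\fm_i$, with $\F_p$-valued measures $\fm_i$. The determinant of $b_n$ is
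\[
D(s,n)=\int_{V_{s,n}^g}\det\bigl(v^{(i)}_j\bigr)_{1\leq i,j\leq g}\;d\fm_1(v^{(1)})\cdots d\fm_g(v^{(g)}).
\]
A tuple on which the integrand is non-zero modulo $p$ lies in $V_{s,n}^g$ for exactly one class $s\bmod p^n$. Therefore $D(s,n)=\sum_{s'}D(s',n+1)$, where $s'$ runs over the lifts of $s\bmod p^n$ to $(\Z/p^{n+1})^g$. By \eqref{eq:moment}, $D(s,0)=1$. We can thus choose the digits of $s$ one after the other, keeping $D(s,n)\neq0$.
\end{proof}

\begin{theorem}\label{thm:odd}
Let $p$ be odd and let $\Delta\subseteq\Z_p^\times$ be any infinite closed subgroup. There is a fake $\Z_p$-extension of type $\Delta$ along which the exponent of $p$ in the class number is not moderate.
\end{theorem}
\begin{proof}
Fix $s$ as in Lemma \ref{lem:path}, and let $K_n\subseteq L$ be the fixed field of $V_{s,n}\rtimes\Z_p^\times$. These are the layers of a fake $\Z_p$-extension $K_\infty/\Q$ of type $\Z_p^\times$. Put $f(M,n)=v_p|A_{MK_n}^\epsilon|$.

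\emph{Step 1: the increments.} The extension $\widetilde L/F_tK_n$ is unramified at $\ell$. Its group is generated by $\gamma$ and the elements $(v,\tau^{-t(v)})$ with $v\in V_{s,n}$. By Lemma \ref{lem:descent} and Proposition \ref{prop:X}, $A_{F_tK_n}^\epsilon$ is the cokernel of $1-\gamma$ on the quotient of $\cO[\![V]\!]$ by the relations $[v]=\zeta_p^{t(v)}$, $v\in V_{s,n}$. This quotient is $\cO$-free, with characters
\[
\xi(v)=\zeta_p^{t(v)}\zeta^{\lambda_s(v)},\qquad\zeta\in\mu_{p^n}.
\]
The determinant of $1-\gamma$ is the product, over the $\gamma$-orbits of these characters, of $1-\prod_\xi\alpha(\xi)$.

Let $m\geq2$. The characters with $\zeta$ of order $p^m$ form $p-1$ orbits, indexed by the $u\in\F_p^\times$ with $\zeta^{p^{m-1}}=\zeta_p^u$. Each contributes $1-\Nm\alpha(\xi)$, where $\Nm$ is the norm for $\Q_p(\mu_{p^m})/\Q_p(\mu_p)$, extended to the coefficient ring $\cR$. The corresponding trace is divisible by $p$ on integers. So $\Nm\alpha(\xi)\equiv1\pmod{\varpi^2}$, and $1-\Nm\alpha(\xi)$ generates the same ideal as $\log\Nm\alpha(\xi)$. The trace of $\xi(v)$ is $p^{m-1}\xi(v)$ for $v\in V_{s,m-1}$, and is zero otherwise. Hence
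\[
\log\Nm\alpha(\xi)=p^{m-1}\varpi\int_{V_{s,m-1}}\xi\,d\fm
\equiv p^{m-1}\varpi^2\bigl(a_0+ua_1+b_{m-1}(t)\bigr)\pmod{p^{m-1}\varpi^3}.
\]
Here $a_0,a_1\in\F$ are the classes of $\varpi^{-1}\int d\fm$ and $\int p^{1-m}\lambda_s\,d\fm$, both integrals being over $V_{s,m-1}$. They depend on $m$, but not on $t$ or $u$. By \eqref{eq:mass}, $a_0$ is well defined, and $a_0=0$ if $p\geq5$. We conclude that
\begin{equation}\label{eq:increment}
f(F_t,m)-f(F_t,m-1)\geq g(p-1)\bigl((p-1)(m-1)+2\bigr),
\end{equation}
with equality if $a_0+ua_1+b_{m-1}(t)$ is a unit of $\F$ for all $u\in\F_p^\times$.

\emph{Step 2: equality holds infinitely often.} For each $m$, Lemma \ref{lem:path} provides $t$ such that $a_0+b_{m-1}(t)$ is $1$ in the factors of $\F$ where $a_1$ vanishes, and $0$ in the others. Equality then holds in \eqref{eq:increment} for $t$. If $p\geq5$, it holds for all $jt$ with $j\in\F_p^\times$, because $a_0=0$. Since $\F_p^g$ is finite, a single $t$ serves for infinitely many $m$. Fix such a $t$.

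If $p=3$ or $t=0$, put $\varphi_n=f(F_t,n)$. Otherwise put
\[
\varphi_n=\sum_{j\in\F_p^\times}f(F_{jt},n)=f(F_0F_t,n)-f(F_0,n).
\]
The second equality follows from the determinant calculation of Step 1, applied to $V_{s,n}\cap\ker t$. The increments $\varphi_m-\varphi_{m-1}$ are bounded below by a positive multiple of $m$, and are $O(m)$ along an infinite set of $m$. If $\varphi_n=\mu p^n+o(n^2)$, the second fact forces $\mu=0$, which contradicts the first. So $\varphi_n$ is not moderate.

\emph{Step 3: passage to class numbers.} By Step 2, $f(M',n)$ is not moderate for some $M'$, where $M'=F_t$ in the first case and $M'\in\{F_0,F_0F_t\}$ in the second. This field is Galois over $\Q$; for $p=3$ we use here that $\theta=\theta^{-1}$. The image of $\phi$ in $\Gal(M'/\Q)$ has order $p-1$, so its fixed field $M$ satisfies $M'=MF$. The group $G_M$ contains $\phi$ and the inertia groups at $q_1$. It therefore still maps onto the group $\Z_p\rtimes\Z_p^\times$ of the Galois closure of $K_\infty$.

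Let $N'$ be the subfield of index $r$ of $N$. Then $f(M',n)=e^-(FMNK_n)-e^-(FMN'K_n)$. So $e^-(FMN_1K_n)$ is not moderate for some $N_1\in\{N,N'\}$. Put $k=MN_1^+$, so that $MN_1=k(i)$. As $r\nmid p(p-1)$, the tower $kK_\infty/k$ has type $\Z_p^\times$. Its Galois closure is totally real, and $Fk$ is the fixed field of $\Gamma\rtimes(1+p\Z_p)$.

Let $k'$ be the fixed field of $\Gamma\rtimes\Delta$. Applying Lemma \ref{lem:type} to $1+p\Z_p$ and to $\Delta$, we see that
\[
e^-\bigl(k'(i)K_n\bigr)=e\bigl(k'(i)K_n\bigr)-e(k'K_n)
\]
is not moderate. Both $k'K_\infty/k'$ and $k'(i)K_\infty/k'(i)$ have type $\Delta$, and at least one of them is as required.
\end{proof}

\section{An explicit fake $\Z_2$-extension}
\subsection{Arithmetic set-up}
In this section $p=2$ and $k=\Q(\sqrt3)$. Put $\pi_1=4+\sqrt3$ and $\pi_2=4-\sqrt3$, so that $\pi_1\pi_2=13$. Let $S$ be the set of primes above $2$ and $13$. Let $\Omega$ be the maximal totally real pro-$2$ extension of $k$ unramified outside $S$, and let $k_\infty$ be the cyclotomic $\Z_2$-extension of $k$. Put $\cG=\Gal(\Omega/k)$ and $\cF=\Gal(\Omega/k_\infty)$. Let $\omega$ and $\psi$ now denote the characters of $k(i)/k$ and $k(\sqrt{13})/k$. Then $\chi=\kappa\omega$ identifies $\cG/\cF$ with $1+4\Z_2$.

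\begin{lemma}\label{lem:group}
\leavevmode
\begin{enumerate}
\item The decomposition group at $2$ is all of $\cG$, and the inertia group is open. The exponent $e(M)$ is bounded as $M$ runs over the finite subextensions of $\Omega/k$.
\item The pro-$2$ group $\cF$ is free on any generators $\tau_1,\tau_2$ of inertia groups above $\pi_1,\pi_2$. The group $\cG$ acts on $V=\cF^{\mathrm{ab}}\cong\Z_2^2$ through $\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The field $k$ has class number one, and its totally positive $S$-units modulo squares have basis $2,\pi_1,\pi_2$. So $\cG$ has three generators. These three classes remain independent in $\Q_2(\sqrt3)$: the numbers $2,13,26$ are not squares there, and the norm $13$ of $\pi_1$ is not a square in $\Q_2$. Hence the decomposition group at $2$ is $\cG$. The quotient by the inertia group $I$ is procyclic. It is finite, since $k$ has no $\Z_2$-extension unramified at $2$. The Hilbert $2$-class field of $M$ lies in $M\Omega^I$, which proves (1).

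The maximal subextension of $\Omega/k$ unramified at $13$ has $k(\sqrt2)$ as its only quadratic subextension, so it is $k_\infty$. The primes $\pi_1,\pi_2$ are inert in $k_\infty$. Hence $\tau_1,\tau_2$ generate $\cF$, and $H^1(\cF,\F_2)$ is a trivial $\cG$-module of dimension $2$.

The formulas of Shafarevich and Koch \cite[(10.7.7)]{NSW08} give $\dim H^2(\cG,\F_2)\leq\dim H^1(\cG,\F_2)-1=2$, because $k$ is totally real and $S$ contains the prime above $2$. In the exact sequence
\[
0\longrightarrow H^1\bigl(\cG/\cF,H^1(\cF,\F_2)\bigr)\longrightarrow H^2(\cG,\F_2)\longrightarrow H^2(\cF,\F_2)^{\cG}\longrightarrow0
\]
the first term has dimension $2$. So $H^2(\cF,\F_2)=0$, and $\cF$ is free. Finally, a Frobenius element at $\pi_j$ generates $\cG/\cF$ and acts on $\tau_j$ by $13$, which is its value under $\chi$.
\end{proof}

The field $\Omega$ is Galois over $\Q$. A decomposition group at $3$ is generated by an inertia element $\iota$ of order $2$ and a Frobenius element $\gamma\in\cG$, which commute. We have $\chi(\gamma)=-3$, so $\gamma$ generates $\cG/\cF$.

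We next describe the tower. Let $a=(11+4\sqrt{-3})/13$. It is a $13$-unit of absolute value $1$, and $a+a^{-1}=22/13=x_0$. For suitable compatible roots $a_n=a^{1/2^n}$ we have $x_n=a_n+a_n^{-1}$. Fix compatible primitive roots of unity $\zeta_{2^n}$. By Kummer theory, $G_\Q$ permutes the real numbers $\zeta_{2^n}^ja_n+\zeta_{2^n}^{-j}a_n^{-1}$ by $j\mapsto\chi(\sigma)j+c(\sigma)$. Here $c$ is a cocycle, and $\chi$ is extended to $G_\Q$ as the product of $\kappa$ and the character of $\Q(\sqrt{-3})$. These numbers lie in $\Omega$.

We have $\Q(x_1)=\Q(\sqrt{39})$, so $c(\tau_1)$ and $c(\iota)$ are odd. Normalise $\tau_1$ so that $c(\tau_1)=1$, and take $\tau_2=\iota\tau_1\iota^{-1}$. From $\chi(\iota)=-1$ and $c(\iota\gamma)=c(\gamma\iota)$ we get
\begin{equation}\label{eq:c}
c(\tau_1)=1,\qquad c(\tau_2)=-1,\qquad c(\gamma)=2c(\iota)\equiv2\pmod4.
\end{equation}
In particular, the $k(x_n)$ are the layers of a fake $\Z_2$-extension of type $1+4\Z_2$.

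Now let $\vartheta=\sqrt{\pi_1}$. The element $\vartheta(2\vartheta+3)$ is totally positive, and $(2\vartheta+3)(2\vartheta-3)=(2+\sqrt3)^2$ is a unit. So $k\bigl(\vartheta,\sqrt{\vartheta(2\vartheta+3)}\bigr)$ is a cyclic quartic extension of $k$ inside $\Omega$. Its character $\eta$ satisfies $\eta(\tau_1)=\pm i$ and $\eta(\tau_2)=1$. The field $E$ of the Introduction is the CM field cut out by $\omega\eta$, and $E^+=k(\vartheta)$. The quadratic subextensions of the Galois closure of $k(x_0,x_1,\dots)/k$ are generated by $\sqrt2$, $\sqrt{13}$ and $\sqrt{26}$, so $E$ is linearly disjoint from that closure. Hence the fields $E_n=E(x_n)$ also form a fake $\Z_2$-extension of type $1+4\Z_2$.

\subsection{Class numbers and the cohomology of $\cF$}
\begin{lemma}\label{lem:euler}
Let $M$ be a finite subextension of $\Omega/k$, and let $M'\subseteq\Omega(i)$ be a CM quadratic extension of $M$. Let $\mathcal W$ be the representation of $\cG$ induced from $\Q_2(\kappa\epsilon_{M'/M})$, and assume that $\mathcal W^\cF=0$. Put $D=\det\bigl(1-\gamma^{-1}\mid H^1(\cF,\mathcal W)\bigr)$. If a prime above $S$ splits in $M'/M$, then $D=0$. Otherwise $D\neq0$ and
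\[
e^-(M')=v_2(D\,w_{M'}Q_{M'})-t,
\]
where $t$ is the number of primes of $M$ above $S$ that are inert in $M'$.
\end{lemma}
\begin{proof}
Let $T$ be the norm-one torus of $M'/M$ over $\cO_{M,S}$, and let $W=T[2^\infty]$. The action on $W$ is through the even character $\kappa\epsilon_{M'/M}$, so it factors through $\cG_M=\Gal(\Omega/M)$. By the maximality of $\Omega$, the group $H^1(\cG_M,W)$ consists of the classes in $H^1(\cO_{M,S},W)$ that are trivial at the real places.

Let $W'$ be the $\cG$-module induced from $W$. Then $(W')^\cF$ is finite, and $H^1(\cF,W')$ is divisible because $\cF$ is free. By Shapiro's lemma and inflation--restriction, $H^1(\cG_M,W)$ is infinite if $D=0$. Otherwise its order is $2^{v_2(D)}|W^{\cG_M}|=2^{v_2(Dw_{M'})}$.

On the other hand, consider the Kummer sequence
\[
0\longrightarrow T(\cO_{M,S})\otimes\Q_2/\Z_2\longrightarrow H^1(\cO_{M,S},W)\longrightarrow H^1(\cO_{M,S},T)[2^\infty]\longrightarrow0.
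\]
If a prime above $S$ splits, the first term is infinite, and so $D=0$. Suppose that none splits. Then the first term is zero. The group $H^1(\cO_{M,S},T)$ consists of the pairs $(\mathfrak a,b)$, with $\mathfrak a$ a fractional ideal of $\cO_{M',S}$ and $b$ a generator of its norm, modulo the pairs $((y),\Nm y)$. Its order is
\[
(\cO_{M,S}^\times:\Nm\cO_{M',S}^\times)\frac{h_{M',S}}{h_{M,S}}
=2^t(\cO_M^\times:\Nm\cO_{M'}^\times)\frac{h_{M'}}{h_M}
=\frac{2^{t+[M:\Q]}h_{M'}}{Q_{M'}h_M}.
\]
The first equality holds because, on divisors supported on $S$, the norm is injective with cokernel of order $2^t$.

Restriction to the real places records the signs of $b$. Since $M'/M$ is not split at $S$, the norm maps the $S$-class group of $M'$ onto the narrow $S$-class group of $M$. So all $2^{[M:\Q]}$ signatures occur. Hence $|H^1(\cG_M,W)|$ is the $2$-part of $2^th_{M'}/(Q_{M'}h_M)$, and the lemma follows.
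\end{proof}

Write a character $\xi$ of $V$ as $(\xi_1,\xi_2)=(\xi(\tau_1),\xi(\tau_2))$, and put $y=\tau_1\tau_2\tau_1^{-1}\tau_2^{-1}$. A cocycle $z$ with values in a line on which $\cF$ acts by $\xi$ satisfies $z(y)=(1-\xi_2)z(\tau_1)+(\xi_1-1)z(\tau_2)$. For $\xi\neq1$, evaluation at $y$ therefore identifies $H^1(\cF,\xi)$ with that line. It follows that the $\Z_2[\![V]\!]$-module $\cF'/\cF''$, which is generated by $y$, is free of rank one. Following Ihara \cite{Iha86}, define a unit $\alpha\in\Z_2[\![V]\!]$ by $\gamma y\gamma^{-1}=\alpha y$ in $\cF'/\cF''$.

Suppose that $\gamma^j$ preserves a line on which $\cF$ acts by $\xi\neq1$, and that it acts on this line by the scalar $b$. Then
\begin{equation}\label{eq:eigen}
\gamma^{-j}\text{ acts on }H^1(\cF,\xi)\text{ by }b^{-1}\prod_{l=0}^{j-1}\alpha\bigl(\xi^{(-3)^l}\bigr).
\end{equation}

\begin{lemma}\label{lem:alpha}
We have $\alpha(\xi_1,\xi_2)=\alpha(\xi_2,\xi_1)$, $\alpha(1,1)=9$ and $\alpha(-1,-1)=-3$.
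\end{lemma}
\begin{proof}
The element $\iota$ exchanges $\tau_1$ and $\tau_2$, inverts $y$, and commutes with $\gamma$. This gives the symmetry. The value $\alpha(1,1)$ is the action of $\gamma$ on $\bigwedge^2V$, which is $9$.

Now apply Lemma \ref{lem:euler} to $k(\sqrt{-13})/k$. The prime above $2$ splits, because $-13\equiv3\pmod8$. Here $\mathcal W=\Q_2(\chi\psi)$, and $\cF$ acts by $(-1,-1)$. From $D=0$ and \eqref{eq:eigen} we get $\alpha(-1,-1)=\chi\psi(\gamma)=-3$, since $13$ is a square modulo $3$.
\end{proof}

The proof of the next proposition uses Coleman's congruence for norms \cite{Col79} and the integral logarithm of Oliver and Taylor \cite{Oli88}, both in an elementary form.

\begin{proposition}\label{prop:norm}
Let $m\geq5$, let $\zeta$ have order $2^m$, and let $\xi=(i^{\pm1}\zeta,\zeta^{-1})$. Write $\Nm_m$ for the norm from $\Q_2(\mu_{2^m})$ to $\Q_2(i)$. Then
\[
\Nm_m\alpha(\xi)\equiv-1\pmod4\qquad\text{and}\qquad v_2\bigl(\log\Nm_m\alpha(\xi)\bigr)=m-2.
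\]
\end{proposition}
\begin{proof}
Let $\xi'$ be any character with values in $\mu_{2^j}$, where $j\geq4$. The norm of $\alpha(\xi')$ to $\Q_2(\mu_{2^{j-1}})$ is congruent to $\alpha(\xi')^2\equiv\alpha(\xi'^2)$ modulo $2$. The trace in the next quadratic step is divisible by $2$. Hence $\Nm_j\alpha(\xi')\equiv\Nm_{j-1}\alpha(\xi'^2)\pmod4$. By iteration,
\[
\Nm_m\alpha(\xi)\equiv\Nm_3\alpha(\zeta_8,\zeta_8^{-1})\pmod4
\]
for a primitive eighth root of unity $\zeta_8$. By the symmetry of $\alpha$ and \S\ref{ss:R}, we can write $\alpha(z,z^{-1})=f(z+z^{-1})$ with $f\in\Z_2[\![X]\!]^\times$. Since $f(2)-f(-2)=12$, the linear coefficient of $f$ is odd. So $f(\sqrt2)=u+v\sqrt2$ with $u$ and $v$ odd. Its norm $u^2-2v^2$ is $\equiv-1\pmod4$, which is the first assertion.

Put $J=2^{m-2}$ and $\overline V=V/2^mV$. Write $\log\alpha=\sum l(v)[v]$ in $\Q_2[\overline V]$, with $v=(v_1,v_2)$. Then $l(v_1,v_2)=l(v_2,v_1)$. Let $\varphi$ be the ring endomorphism $[v]\mapsto[2v]$. From $\alpha^2\equiv\varphi(\alpha)\pmod2$ we get $2\log\alpha-\varphi(\log\alpha)\in2\Z_2[\overline V]$. Hence $l(v)\in\Z_2$ for $v\notin2\overline V$. Taking the trace to $\Q_2(i)$ gives
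\[
\log\Nm_m\alpha(\xi)=J\sum_{J\mid v_1-v_2}l(v)\,i^{\pm v_1}\zeta^{v_1-v_2}.
\]
Since $4\mid J$, the terms with $\zeta^{v_1-v_2}=\pm i$ cancel under the exchange of $v_1$ and $v_2$. Write the sum as $u'+iv'$, with $u',v'\in\Q_2$. Then $v'$ is a signed sum of the $l(v)$ with $v_1$ odd and $2J\mid v_1-v_2$. The remaining $v$ with both coordinates odd occur in pairs with the same value of $l$. Hence, modulo $2\Z_2$,
\[
v'\equiv\sum_{v_1,v_2\text{ odd}}l(v)=\frac14\log\frac{\alpha(1,1)\,\alpha(-1,-1)}{\alpha(1,-1)\,\alpha(-1,1)}=\frac14\log\frac{-27}{\alpha(1,-1)^2}.
\]
The last argument is $\equiv5\pmod8$, so $v'$ is odd. On the other hand, $2Ju'$ is the logarithm of the norm of a unit from $\Q_2(\mu_{2^m})$ to $\Q_2$. Such a norm is $\equiv1\pmod{2^m}$, so $u'$ is even. Thus $u'+iv'$ is a unit, and the second assertion follows.
\end{proof}

\subsection{A quadratic formula}
\begin{theorem}\label{thm:two}
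The fields $E_n=E(x_n)$ are the layers of a fake $\Z_2$-extension of type $1+4\Z_2$, and for some integer $\nu$
\[
e(E_n)=2n^2-6n+\nu\qquad\text{for }n\gg0.
\]
\end{theorem}
\begin{proof}
The first statement was checked above. Let $P_n$ be the space of functions on $\Z/2^n$, with the action of $\cG$ defined by $(c,\chi)$. The functions $f_\zeta(j)=\zeta^{-j}$, for $\zeta\in\mu_{2^n}$, form a basis, and
\[
\sigma f_\zeta=\zeta^{c(\sigma)/\chi(\sigma)}f_{\zeta^{1/\chi(\sigma)}}.
\]
The character of $E_n/E_n^+$ induces the representation $\omega(\eta\oplus\eta^{-1})\otimes P_n$ of $G_k$. So, after extending scalars, the representation of Lemma \ref{lem:euler} is $\mathcal W=\chi(\eta\oplus\eta^{-1})\otimes P_n$. By \eqref{eq:c}, $\cF$ acts on it through the characters $(i^{\pm1}\zeta,\zeta^{-1})$, none of which is trivial.

\emph{Step 1: no prime above $S$ splits in $E_n/E_n^+$.} We must show that no decomposition group at $S$ fixes a non-zero vector of $\omega\eta^{\pm1}\otimes P_n$. At $2$ we have $\omega=\psi$ locally, and the decomposition group maps onto $\cG$. The group $\cF$ acts on $\psi\eta^{\pm1}\otimes P_n$ through the non-trivial characters $(-i^{\pm1}\zeta,-\zeta^{-1})$, so there is no fixed vector.

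At $\pi_1$ and $\pi_2$ the character $\omega$ is locally trivial. Inertia at $\pi_2$ fixes only the line $\zeta=1$. The square of the character of $\cG$ on this line is $\eta^2$, which cuts out $k(\sqrt{\pi_1})$. Inertia at $\pi_1$ fixes at most one line, with $\zeta$ of order $4$. The square of the character on that line is $\eta^2\psi$, which cuts out $k(\sqrt{\pi_2})$. Each of $\pi_1,\pi_2$ is congruent to $8$ modulo the other, and $8$ is not a square modulo $13$. So in both cases Frobenius acts non-trivially.

\emph{Step 2: the correction terms stabilise.} By Step 1 we have $i\notin E_n$, so $v_2(w_{E_n})=1$. Therefore $Q_{E_n}=2$ exactly when $E_n$ has a unit $u$ with $\overline u=-u$, and this property persists up the tower. The decomposition groups at $S$ have open image in $\Z_2\rtimes(1+4\Z_2)$, so the number of primes of $E_n^+$ above $S$ is bounded. By Step 1, the primes above an inert prime are inert, so the number $t$ is non-decreasing in $n$. The exponent $e(E_n^+)$ is bounded by Lemma \ref{lem:group}. It is non-decreasing, since the primes above $\pi_2$ are totally ramified in the tower. All these quantities are thus eventually constant. By Lemma \ref{lem:euler}, the determinant $D_n$ attached to $E_n/E_n^+$ is non-zero, and $e(E_n)-v_2(D_n)$ is eventually constant.

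\emph{Step 3: the determinant.} Let $m\geq5$ and $J=2^{m-2}$. The ratio $D_m/D_{m-1}$ comes from the lines with $\zeta$ of order $2^m$. Taking into account both $\eta$ and $\eta^{-1}$, these lines form four $\gamma$-orbits of length $J$. By \eqref{eq:c},
\[
c(\gamma^J)=c(\gamma)\,\frac{(-3)^J-1}{-4}
\]
has valuation $m-1$. Also $\eta(\gamma)^J=1$. So $\gamma^J$ acts on each of these lines by $-3^J$. By \eqref{eq:eigen}, each orbit contributes the factor $1+3^{-J}\Nm_m\alpha(\xi)$, with $\xi$ as in Proposition \ref{prop:norm}.

By that proposition, $-3^{-J}\Nm_m\alpha(\xi)\equiv1\pmod4$. Its logarithm has valuation $m-2$, because $v_2(J\log3)=m$. So each factor has valuation $m-2$, and
\[
v_2(D_m)-v_2(D_{m-1})=4(m-2).
\]
Summing over $m$ gives the theorem.
\end{proof}

\begin{corollary}\label{cor:two}
\leavevmode
\begin{enumerate}
\item Let $s\geq2$, and let $k'\subseteq k_\infty$ have degree $2^{s-2}$ over $k$. The fields $k'E_n$ form a fake $\Z_2$-extension of type $1+2^s\Z_2$, and $e(k'E_n)=2^{s-1}(n^2-3n)+O(1)$.
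\item Let $a=(11+4\sqrt{-3})/13$, $F_1=\Q(\vartheta,i)$ and $F_2=E(i)$. Then
\[
e\bigl(F_2(a^{1/2^n})\bigr)-e\bigl(F_1(a^{1/2^n})\bigr)=2n^2-6n+O(1).
\]
In particular, Iwasawa's formula fails for at least one of these two radical towers.
\end{enumerate}
\end{corollary}
\begin{proof}
All the real subfields involved lie in $\Omega$, so their exponents $e$ are bounded by Lemma \ref{lem:group}. Part (1) thus follows from Theorem \ref{thm:two} and Lemma \ref{lem:type}.

For (2), comparing degrees gives $F_j(a^{1/2^n})=F_j(x_n)$. The biquadratic extension $F_2(x_n)/E_n^+$ has exactly two CM quadratic subextensions, namely $F_1(x_n)$ and $E_n$. Formula \eqref{eq:acnf} therefore gives $e^-(F_2(x_n))=e^-(F_1(x_n))+e^-(E_n)+O(1)$.
\end{proof}

\begin{remark}\label{rmk:li}
Theorem~1.2 of \cite{Li25} asserts Iwasawa's formula for arbitrary $\Delta$ under two hypotheses: the inertia group of every ramified prime is conjugate to a subgroup $\Gamma\rtimes\Delta_v$, and some prime is totally ramified. In our tower, the inertia groups above $2$ are open in the Galois group, and those above $13$ are open in $\Gamma$. So both hypotheses hold for the tower $(k'E_n)_{n\geq j}$ once $s$ and $j$ are large. By Corollary \ref{cor:two}, that assertion is false.

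The gap is in the descent argument. There, the subgroup $\sum_{\delta\in\Delta}(\delta-1)X$ of the Iwasawa module $X$ is replaced by the $\Lambda$-submodule that it generates. The two differ in general, because $\Delta$ is not normal in $\Gamma\rtimes\Delta$. Coinvariants under such a subgroup are also treated as a $\Lambda$-module in \cite[\S3]{Lei17}. We do not claim that our examples satisfy the hypotheses of that paper.
\end{remark}

\end{document}
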